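\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\st}{\mathrm{st}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Ball quotients from twisted periods of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

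\begin{abstract}
We extend the construction of Deligne and Mostow from local systems of rank one
to pull-backs of the rank two local system of a Hecke triangle group. For
twenty-one moduli spaces of marked pencils of binary forms, of dimensions $3$ to
$10$, we prove that the compactification given by geometric invariant theory is
the Satake-Baily-Borel compactification of a ball quotient. Eleven of these are
moduli spaces of rational elliptic surfaces with marked fibers, and one of the
eleven is a compact ball quotient of dimension four.
\end{abstract}

\maketitle

\section*{Introduction}
An elliptic surface over $\PP^1$ comes with a local system of rank two, the first
cohomology of its fibers. When the surface is rational, the cohomology of the base
with these coefficients has a constant Hodge structure and sees no moduli. Heckman
and Looijenga \cite{HL} uniformized the moduli space of rational elliptic surfaces
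by means of a local system of rank one, built from the discriminant, and so placed
it inside a ball quotient of Deligne and Mostow \cite{DM}. They found that the
resulting Satake-Baily-Borel compactification is far from the invariant theoretic
one of Miranda \cite{Mir}.

In this paper we keep the local system of rank two and twist it by a character.
Here is an example. The rational elliptic surfaces with a fiber of type $III$ over
$0$ and fibers of type $II$ over $1$ and $\infty$ have equations
\[
y^2=x^3+t(t-1)Q(t)\,x+t^2(t-1)P(t),\qquad \deg Q\le 1,\quad \deg P=2,
\]
and depend on four moduli. We prove that the periods of
\begin{equation*}
t^{-1/4}(t-1)^{-1/6}\,y^{-1}dx\wedge dt\tag{$*$}
\end{equation*}
identify their moduli space with a dense open subset of a \emph{compact} quotient
of the complex $4$-ball.

The general setting replaces the modular group by a Hecke group of signature
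$(2,q,\infty)$. The modular function of the surface is replaced by a pencil of
binary forms which contains, up to a few marked linear factors, a square and a $q$th
power. A condition on the degrees, met by $25$ types of pencils, makes the twisted
cohomology hyperbolic. We show that the period map is then a local isomorphism to a
ball and compute its Jacobian in closed form. For $21$ types the exponents in this
formula satisfy the integrality condition familiar from \cite{DM}. Our main result,
Theorem \ref{main}, says that for each of these the quotient in the sense of
geometric invariant theory is the Satake-Baily-Borel compactification of a ball
quotient, with nothing to blow up or contract. Four of the quotients are compact.

Let us compare this with earlier work. The plan of the proof is that of \cite{DM},
as outlined in \cite{HL}; see also Thurston \cite{Thu}. Doran \cite{Dor}
generalized \cite{HL} by pulling back local systems of rank one, which gives
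subballs of the balls of Deligne and Mostow. Couwenberg, Heckman and Looijenga
\cite{CHL} extended \cite{DM} to hyperplane arrangements. Cubic surfaces and
threefolds were uniformized by Allcock, Carlson and Toledo \cite{ACT1,ACT2}, and
Engel \cite{Eng} has recently described a birational period map to a ball quotient
of dimension $12$. Our family of dimension $9$ becomes a family of K3 surfaces with
an automorphism of order four after a quadratic base change, so that its
uniformization is also accessible through the Torelli theorem. Its analogues for
$q=4,6$ are close to the K3 surfaces with complex multiplication of van Geemen and
Sch\"utt \cite{GS}. Compact examples of dimension four occur in Mostow's list (see
\cite{Thu}) and in the work of Deroin and March\'e \cite{DeM}. We have not
determined the commensurabilities between these groups and ours.

The main open question in this subject is whether $\PU(n,1)$ contains nonarithmetic
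lattices for $n\ge4$; see \cite{Der,Yu}. We do not answer it. All the groups obtained
here are arithmetic, including the two that come from the nonarithmetic Hecke group
with $q=5$.

Section \ref{hecke} recalls the hypergeometric function that we pull back, and
Section \ref{mod1} introduces the moduli spaces. In Section \ref{homology} we compute
Hodge numbers and prove a local Torelli theorem. Section \ref{jacobian} contains the
formula for the Jacobian. Section \ref{orbifold}, which is independent of the
others, gives a criterion that spares us all local analysis in codimension greater
than one. The main theorem is proved in Section \ref{mod2}.

\tableofcontents

\section{The period map of a Hecke group}\label{hecke}
Let $0<\beta<\frac12$ be rational and put $\delta:=\frac14-\frac\beta2$. Let
$\tau(z)$ be the Schwarz map for a triangle in the upper half plane with angles
$\pi/2$, $\pi\beta$ and $0$, whose vertices correspond to $z=0,1,\infty$. For
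$(A,B)\in\CC^2$ we write $\Delta:=A-B$ and $z:=A/\Delta$, and we define a multivalued
map to $\CC^2$ by
\[
F(A,B):=\Delta^{-\delta}\,z^{-1/4}(z-1)^{(\beta-1)/2}\,
\tau'(z)^{-1/2}\,\bigl(\tau(z),1\bigr).
\]
It is homogeneous of degree $-\delta$. Its monodromy matrices are products of roots
of unity and elements of $\SL(2,\mathbb R)$, so they preserve the Hermitian form
$\operatorname{Im}(x_1\bar x_2)$. This form is positive on $F$, and we write
$\|F\|^2$ for its value. A \emph{branch} of $F$ is a linear combination of its two
components. The local behavior of $\tau$ shows that, away from the origin, the
branches have a basis of the following shape:
\begin{equation}\label{branches}
\begin{array}{ll}
f_1,\quad A^{1/2}f_2 &\text{near } A=0,\\
f_1,\quad B^{\beta}f_2 &\text{near } B=0,\\
f_1,\quad f_1\log\Delta+f_2 &\text{near } \Delta=0.
\end{array}
\end{equation}
In each case $f_1$ and $f_2$ are holomorphic and $f_1$ does not vanish. It follows
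that
\begin{equation}\label{size}
\|F\|^2\asymp(|A|+|B|)^{-2\delta}\Bigl(1+\log\frac{|A|+|B|}{|\Delta|}\Bigr).
\end{equation}

Unless we say otherwise, $\beta=1/q$ for an integer $q\ge3$, so that
$2\delta=\frac12-\frac1q$. We normalize $\tau$ so that its monodromy group is the
Hecke group $G_q$, generated by
\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad \lambda=2\cos(\pi/q).
\]

\section{Moduli of marked pencils I}\label{mod1}

\subsection{Types}
Let $H_d$ be the space of binary forms of degree $d$ in $t_0,t_1$. We fix integers
$k,l\ge1$ and a finite set $I$ with disjoint subsets $I_2$ and $I_q$ such that
\[
N:=2k+|I_2|=ql+|I_q|.
\]
Let $W$ be the space of tuples $(P,Q,(\ell_i)_{i\in I})$ with
$(P,Q)\in H_k\oplus H_l$ nonzero and each $\ell_i\in H_1$ nonzero. The zeros $p_i$
of the $\ell_i$ are the \emph{marked points}. We put
\[
A:=P^2\prod_{i\in I_2}\ell_i,\qquad B:=Q^q\prod_{i\in I_q}\ell_i,\qquad
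\Delta:=A-B .
\]
Let $\theta_i$ be $\frac12$ for $i\in I_2$, $\frac1q$ for $i\in I_q$, and $0$
otherwise. We call these data a \emph{type} in the following two situations, in
which we also define weights $\mu_i\in(0,1)$ and a number $s$.
\begin{enumerate}
\item[($s=0$)] We have $I=I_2\cup I_q$ and $\sum\theta_i=N\delta=1$. We put
$\mu_i:=\theta_i$.
\item[($s=1$)] There is a distinguished index $0$ with $I=I_2\cup I_q\cup\{0\}$, and
we have $2N\delta+\sum\theta_i=2$ and $\theta_0+N\delta<1$. We put
$\mu_0:=\theta_0+N\delta$, and $\mu_i:=\theta_i$ for $i\ne0$.
\end{enumerate}
We say that $p_0$ is \emph{free} if $0\notin I_2\cup I_q$. When $s=0$, all mention of
$p_0$ is to be ignored. Since $N=2N\delta+k+l+\sum\theta_i$, we have in either case
\begin{equation}\label{numerics}
N\delta+\sum\mu_i=2,\qquad k+l=N-3+s .
\end{equation}
By the first identity,
\[
\omega:=F(A,B)\prod_{i\in I}\ell_i^{-\mu_i}\,(t_0dt_1-t_1dt_0)
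\]
is a multivalued $\CC^2$-valued differential on $\PP^1$. We put $n:=k+l+|I|-2$.

For $i\ne j$ let $w_{ij}:=\mu_i+\mu_j+\delta$ if one of $i,j$ lies in $I_2$ and the
other in $I_q$, and let $w_{ij}:=\mu_i+\mu_j$ otherwise. When $s=1$ we put
$\kappa_0:=1-e\nu$, where
\[
(e,\nu):=
\begin{cases}
(1,\,N\delta)&\text{if $p_0$ is free},\\
(2,\,(N-1)\delta)&\text{if } 0\in I_q,\\
(q,\,(N-1)\delta)&\text{if } 0\in I_2 .
\end{cases}
\]
When $s=0$ we put $\nu:=0$. A type is \emph{integral} if every positive number among
$\kappa_0$ and the $1-w_{ij}$ is the inverse of an integer.

\begin{lemma}\label{list}
There are $25$ types, and the $21$ integral ones are those of Table \ref{table}.
\end{lemma}
\begin{proof}
If $s=0$, then $N=4q/(q-2)$ is an integer and $N\ge q$, so $q\in\{3,4,6\}$. Then
$|I_2|$ is even and $q$ divides $|I_q|$, which gives the first five lines of the
table. If $s=1$, then $N=k+l+2$, so that $(q-1)l-2\le k\le l+2$. The inequality
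$\mu_0<1$ leaves $13$ solutions with $p_0$ free, $5$ with $0\in I_q$ and $2$ with
$0\in I_2$. Four of them have $p_0$ free and $(q,N)=(3,7)$, $(3,5)$, $(3,4)$, $(4,5)$,
so that $\kappa_0=\frac5{12},\frac7{12},\frac23,\frac38$ respectively. The others
are in the table, where the positive values of $1-w_{ij}$ are
$\frac12,\frac13,\frac16$ and $\frac1{12}$.
\end{proof}

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline $s$&$p_0$&$q$&$N$&$|I_2|$&$|I_q|$&$\kappa_0$&$n$&$K$\\ \hline\hline
0&&3&12&0&3&&10&$\QQ(\sqrt{-3})$\\
&&3&12&2&0&&9&$\QQ(\sqrt{-1})$\\
&&4&8&0&4&&7&$\QQ(\sqrt{-1})$\\
&&4&8&2&0&&5&$\QQ(\sqrt{-2})$\\
&&6&6&2&0&&3&$\QQ(\sqrt{-3})$\\ \hline
1&free&3&10&0&1&1/6&8&$\QQ(\sqrt{-3})$\\
&&3&9&1&0&1/4&7&$\QQ(\sqrt{-1})$\\
&&3&8&0&2&1/3&7&$\QQ(\sqrt{-3})$\\
&&3&6&0&3&1/2&6&$\QQ(\sqrt{-3})$\\
&&3&6&2&0&1/2&5&$\QQ(\sqrt{-1})$\\
&&4&6&0&2&1/4&5&$\QQ(\sqrt{-1})$\\
&&4&4&2&0&1/2&3&$\QQ(\sqrt{-2})$\\
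&&5&6&0&1&1/10&4&$\QQ(\zeta_5)$\\
&&5&5&1&0&1/4&3&$\QQ(\sqrt5,\sqrt{-1})$\\ \hline
1&$0\in I_q$&3&7&1&1&0&5&$\QQ(\sqrt{-1})$\\
&&3&6&0&3&1/6&5&$\QQ(\sqrt{-3})$\\
&&3&5&1&2&1/3&4&$\QQ(\zeta_{12})$\\
&&3&4&2&1&1/2&3&$\QQ(\sqrt{-1})$\\
&&4&5&1&1&0&3&$\QQ(\sqrt{-2})$\\ \hline
1&$0\in I_2$&3&5&1&2&0&4&$\QQ(\sqrt{-3})$\\
&&3&4&2&1&1/4&3&$\QQ(\zeta_{12})$\\ \hline
\end{tabular}
\medskip
\caption{The integral types. Here $\zeta_m=e^{2\pi\sqrt{-1}/m}$, and $K$ is the field
of Proposition \ref{arith}.}\label{table}
\end{table}

\subsection{Elliptic surfaces}\label{elliptic}
Suppose that $q=3$. Let $L_2$ and $L_3$ be the products of the $\ell_i$ over $I_2$ and
$I_3$, and put $f:=-QL_2L_3$ and $g:=PL_2^2L_3$. The surface $y^2=x^3+3fx+2g$ has
discriminant $f^3+g^2=L_2^3L_3^2\Delta$. In general it has fibers of type $III$ at
the points of $I_2$, fibers of type $II$ at the points of $I_3$, and $N$ nodal
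fibers. Up to a constant, $F(A,B)$ is $(L_2^3L_3^2)^{1/12}$ times the period vector of
$dx/y$. If $s=1$, then $\deg f=4$ and $\deg g=6$, and we obtain all rational elliptic
surfaces with such fibers. A free $p_0$ marks one more fiber. The form $(*)$ of the
introduction belongs to the type with $N=5$ and $0\in I_3$, with $p_0$ put at
infinity.

\subsection{The invariant theoretic compactification}
Let $R$ be the group of those rescalings of $P$, $Q$ and the $\ell_i$ which multiply
$A$ and $B$ by the same factor. It has dimension $|I|+1$. The quotient $X:=W/R$ is a
normal projective variety with a finite morphism to
$\PP(H_N\oplus H_N)\times(\PP^1)^I$. We give it the $\QQ$-polarization of multidegree
$(\delta,(\mu_i))$ and put
\[
\Mcal^*:=X^{\mathrm{ss}}/\!\!/\SL(2).
\]
This is a normal projective variety of dimension $n\ge3$. The \emph{weight} of
$p\in\PP^1$ is
\[
\wt(p):=\delta\min(\ord_pA,\ord_pB)+\sum_{p_i=p}\mu_i .
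\]
By \eqref{numerics} and the Hilbert-Mumford criterion \cite{MFK}, a point is stable
(resp.\ semistable) precisely when all its weights are $<1$ (resp.\ $\le1$). Let
$W^\st\subset W$ be the set of stable points with $A\neq B$, and let
$\Mcal\subset\Mcal^*$ be its image.

\begin{lemma}\label{boundary}
The set $\Mcal^*-\Mcal$ is finite. The closed orbit over any of its points is of one
of two kinds:
\begin{enumerate}
\item[(i)] one of $A,B$ is zero, and there are two points of weight $1$;
\item[(ii)] $A=B$, the orbit is stable, and exactly three points have positive weight.
\end{enumerate}
For the four types of Table \ref{table} with $K$ of degree four, $\Mcal=\Mcal^*$.
\end{lemma}
\begin{proof}
Suppose that $A$ and $B$ are nonzero and proportional. Then the weights add up to
$2$. Let $p\ne p_0$ be a zero of $A$, of order $m$, and let $\sigma$ be the sum of
the $\theta_i$ with $p_i=p$. As $\frac m2+\frac mq-\sigma=\ord_pP+\ord_pQ$, the
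number $d:=2m\delta+\sigma$ is an integer with $d>\sigma$, and
$\wt(p)=\frac12(d+\sigma)\ge\frac12(1+\sigma)$.

Four such points (if $s=0$), or three together with $p_0$ (if $s=1$), would have total
weight at least $\frac52$. So at most three points have positive weight, and there are
finitely many orbits with $A=B$. Moreover $\wt(p)\ne1$. For otherwise $\sigma=0$ and
$m\delta=1$, so that $s=0$ and $m=N$; but then all marked points lie at $p$, contrary
to $\sigma=0$.

A closed semistable orbit that is not stable contains a point fixed by the diagonal
torus. There $A$ and $B$ are multiples of one monomial, and $0$ and $\infty$ have
weight $1$. By the preceding, $AB=0$, and there are finitely many such orbits.

We turn to the four types. If $q=5$, a point $p\neq p_0$ has weight
$\frac{3m}{20}+\sigma$ with $\sigma\in\{0,\frac15,\frac12\}$, which is never $1$; and
if $A=B$, then $A$ has only one zero. If $q=3$, then $N\le5$. So a point $p\ne p_0$ of
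weight $1$ must carry both of the other marked points and have $m=2$. This is
impossible in case (i), where $m$ is odd or congruent to $1$ modulo $3$. Finally, if
$A=B$, then every zero of $A$ carries a marked point, and has order $\ge3$ if it
carries only one. There are three marked points, all of them zeros of $A$, so (ii)
would require $N\ge9$.
\end{proof}

\section{Homology of a twisted pull-back}\label{homology}

\subsection{Cycles}
Let $U\subset W^\st$ be the set where $A$ and $B$ are coprime, $\Delta$ is squarefree,
and the marked points are distinct and are not zeros of $PQ\Delta$. For a point of
$U$, let $\Sigma\subset\PP^1$ consist of the roots of $\Delta$ and the marked points.
By \eqref{branches}, $\omega$ is regular at the zeros of $P$ and $Q$. So it is a
nowhere vanishing holomorphic differential on $\PP^1-\Sigma$ with values in a local
system $\LL$ of rank two. This local system is irreducible, since its projective
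monodromy group has finite index in that of $\tau$. Near $p\in\Sigma$, with $x=t-p$
and in a suitable flat basis,
\begin{equation}\label{local}
\omega=
\begin{cases}
(f_1,\ f_1\log x+f_2)\,dx&\text{if }\Delta(p)=0,\\
(x^{-\mu_i}f_1,\ x^{\theta_i-\mu_i}f_2)\,dx&\text{if }p=p_i,
\end{cases}
\end{equation}
where $f_1,f_2$ are holomorphic and $f_1(0)\neq0$. Let $g_p$ be the local monodromy at
$p$. The branches in the image of $g_p-1$ will be called \emph{admissible at $p$}.
At $p_0$ every branch is admissible. Elsewhere the admissible branches are the
multiples of the first component in \eqref{local}.

Let $V:=H^1(\PP^1,j_*\LL)$, where $j$ is the inclusion of $\PP^1-\Sigma$. This is the
space of classes in $H^1(\PP^1-\Sigma,\LL)$ that vanish near $\Sigma$. It contains the
class $[\omega]$, and
\[
\dim V=\sum_{p\in\Sigma}\operatorname{rank}(g_p-1)-4=N+|I|+s-4=n+1 .
\]
Its dual is spanned by \emph{stars}. A star consists of disjoint arcs from a base
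point to the points $p\in\Sigma$ and, on each arc, a branch $\phi_p$ that is admissible
at $p$, such that $\sum\phi_p=0$ at the base point. Its value on $[\omega]$, its
\emph{period}, is the sum of the convergent integrals $\int\phi_p$.

\subsection{Hodge numbers}
The line spanned by $F$ makes $\LL$ a polarized complex variation of Hodge structure of
weight one. By Zucker's theorem \cite{Zuc}, applied to $\LL\oplus\bar\LL$, we have an
orthogonal decomposition $V=V^{2,0}\oplus V^{1,1}\oplus V^{0,2}$ for the Hermitian
intersection form. With a suitable choice of sign, this form is positive on $V^{1,1}$
and negative on the other summands. The summand $V^{2,0}$ consists of the square
integrable holomorphic differentials with values in that line.

For later use we compute the Hodge numbers in a slightly more general situation. We
allow any $\beta$ with $q\beta\in\ZZ$, with the corresponding $\delta$ and with
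$\theta_i=\beta$ on $I_q$. We also allow any rational $\mu_i\in[0,1)$ with
$N\delta+\sum\mu_i\in\ZZ$. Then $F(A,B)\prod\ell_i^{-\mu_i}$ still defines a variation
$\LL$.

\begin{lemma}\label{hodge}
Let $c_i\in[0,1)$ be congruent to $\theta_i-\mu_i$ modulo $\ZZ$. Then
\[
\dim V^{2,0}=N\delta+\sum\mu_i-1,\qquad \dim V^{0,2}=N\delta+\sum c_i-1 .
\]
In particular, for every type, $V$ has signature $(n,1)$ and $[\omega]$ is a negative
vector.
\end{lemma}
\begin{proof}
By \eqref{size}, the square integrable differentials are the products of
$F(A,B)\prod\ell_i^{-\mu_i}(t_0dt_1-t_1dt_0)$ with a binary form of degree
$N\delta+\sum\mu_i-2\ge-1$. This gives the first formula. We have
$\bar\LL\cong\LL\otimes(\det\LL)^{-1}$, and by \eqref{local} this variation is obtained
from $\LL$ by replacing $\mu_i$ with $c_i$. This gives the second formula. For a type,
$c_i=0$ for $i\ne0$ and $c_0=1-N\delta$, so the two dimensions are $1$ and $0$.
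\end{proof}

Let $\BB\subset\PP(V)$ be the ball of negative lines. Flat transport of $[\omega]$
defines a multivalued holomorphic map $\Pi:U\to V$ with unitary monodromy. It is
invariant under $\SL(2)$ and homogeneous under $R$. We call its projectivization the
\emph{period map}.

\subsection{The local Torelli theorem}
\begin{proposition}\label{torelli}
The period map is a local isomorphism from $U/(\SL(2)\times R)$, regarded as an
orbifold, to $\BB$.
\end{proposition}
\begin{proof}
Both spaces have dimension $n$, so we must show that a tangent vector killed by the
period map is tangent to an orbit. A dot denotes the derivative along this vector.
Using $R$, we may assume that $\dot\Pi=0$. Then $\dot\omega=d\eta$ for a holomorphic
section $\eta$ of $\LL\otimes\Ocal$ on $\PP^1-\Sigma$.

Near $p\in\Sigma$, let $\Phi$ be the primitive of $\omega$ that vanishes at the moving
point $p$. Then $\eta-\dot\Phi$ is a constant vector fixed by $g_p$. So
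$\eta+\dot p\,\omega/dx$ has the form
\[
\begin{array}{ll}
(xh_1,\ xh_1\log x+h_2)&\text{at a root of }\Delta,\\
(x^{1-\theta_i}h_1,\ h_2)&\text{at }p_i,\ i\neq0,\\
(x^{1-\mu_0}h_1,\ x^{1+\theta_0-\mu_0}h_2)&\text{at }p_0,
\end{array}
\]
with $h_1,h_2$ holomorphic. The differential $\det(\eta,\omega)$ has scalar monodromy.
It is regular away from the marked points, has order $\ge-\theta_i$ at $p_i$ for
$i\ne0$, and has order $\ge1+\theta_0-2\mu_0$ at $p_0$. These lower bounds add up to
$-1$, whereas the orders of a nonzero differential add up to $-2$. Hence
$\det(\eta,\omega)=0$.

So $\eta$ is the contraction of $\omega$ with a holomorphic vector field on
$\PP^1-\Sigma$. The first components above show that this field extends to $\PP^1$.
After subtracting the corresponding element of $\mathfrak{sl}(2)$ we have
$\dot\omega=0$. But $\omega$ determines the marked points and the function $A/B$, also
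to first order. So our vector is tangent to an $R$-orbit.
\end{proof}

\subsection{The norm}
Up to a positive constant, the Hermitian square of $[\omega]$ is $-\|\omega\|^2$, where
$\|\omega\|^2$ is the integral over $\PP^1$ of
$\|F(A,B)\|^2\prod|\ell_i|^{-2\mu_i}|dt|^2$.

\begin{lemma}\label{norm}
The function $\|\omega\|$ and its inverse are locally bounded on $W^\st$. At the points
described in Lemma \ref{boundary}, $\|\omega\|$ tends to infinity.
\end{lemma}
\begin{proof}
Fix a point of $W^\st$ and $p\in\PP^1$, with, say, $\ord_pA\le\ord_pB$. For nearby
parameters and for $t$ near $p$ we have
\[
(|A|+|B|)^{-2\delta}\prod|\ell_i|^{-2\mu_i}\le C\prod|t-z_a|^{-2w_a}.
\]
Here the $z_a$ are the zeros of $A$ and the marked points near $p$, the $w_a$ are
positive, and $\sum w_a=\wt(p)<1$. By H\"older's inequality the right hand side is
bounded in $L^r$ for some $r>1$, uniformly in the $z_a$. The logarithm in \eqref{size}
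is bounded in every $L^{r'}$ with $r'<\infty$, because $\Delta$ stays in a compact set
of nonzero forms. This gives the upper bound, and the lower bound is clear from
\eqref{size}. The last assertion follows from Fatou's lemma. In case (i) the limit of
the integrand is a multiple of $|dt/t|^2$, and in case (ii) it is infinite.
\end{proof}

\section{The Jacobian of the period map}\label{jacobian}
The subgroup of $\SL(2)\times R$ that leaves $\Pi$ invariant has dimension $|I|+3$.
Contracting the standard volume form on $W$ with a basis of its Lie algebra gives an
$(n+1)$-form $\alpha$ without zeros on $W^\st$. If $\Pi_0,\dots,\Pi_n$ are the
components of $\Pi$ in a flat basis, we define $\Jac$ by
\[
d\Pi_0\wedge\dots\wedge d\Pi_n=\Jac\cdot\alpha .
\]
Its absolute value is single valued on $U$, and it has no zeros there by Proposition
\ref{torelli}. We shall compare it with
\[
\Theta:=|\disc\Delta|^{-1/2}\,|\Res(P,Q)|^{q/2}\,|\Res(\Delta,\ell_0)|^{-\nu}
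\prod_{i<j}|\Res(\ell_i,\ell_j)|^{-w_{ij}} .
\]
The method, which combines local estimates with a count of degrees, is the usual one
for hypergeometric determinants; compare Varchenko \cite{Var}.

\subsection{Behavior in codimension one}
\begin{lemma}\label{divisors}
Let $D$ be an irreducible component of the hypersurface $W^\st-U$, with local equation
$\epsilon$ at a general point. Define $\kappa\in(0,1]$ as follows.
\begin{enumerate}
\item[(a)] If $A,B$ are coprime and $\Delta$ has a multiple root, then $\kappa=\frac12$.
\item[(b)] If $p_i=p_j$, then $\kappa=1-w_{ij}$.
\item[(c)] If the marked points are distinct and $\Delta(p_0)=0$, then
$\kappa=\kappa_0$.
\item[(d)] In all other cases, $\kappa=1$.
\end{enumerate}
Then the monodromy around $D$ is trivial or is a complex reflection with eigenvalue
$e^{2\pi\sqrt{-1}\kappa}$. Near a general point of $D$ we have
$|\Jac|\le C|\epsilon|^{\kappa-1}\le C'\Theta$.
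\end{lemma}
\begin{proof}
We first describe the general point of $D$. There $P$ and $Q$ are nonzero, since
$k,l\ge1$. In case (a), $\Delta$ has just one multiple root, which is double. Indeed,
besides the ramification forced by $P$ and $Q$, the function $A/\Delta$ has
$k+l+|I_2|+|I_q|-2$ critical values. This is also its number of moduli, and the
critical values determine it up to finitely many choices. So only one of them can be
infinite along a hypersurface.

Each remaining component is given by the coincidence of two marked points, of a marked
point and a zero of $P$ or $Q$, of a zero of $P$ and a zero of $Q$, or of a free $p_0$
and a root of $\Delta$. Bertini's theorem, applied to the pencil obtained by rescaling
$P$, shows that in general nothing else happens. Thus in every case the degeneration
takes place in one small disc $E\subset\PP^1$.

Outside $E$, the set $\Sigma$ and the local system extend over $\epsilon=0$. So the
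monodromy changes every cycle by a star contained in $E$. We now determine these stars.

(d) If $P$ and $Q$ acquire a common zero, then $E$ contains two roots of $\Delta$. Their
admissible branches are independent, because the monodromy on $\partial E$ has
exponents $\pm2\delta$ and so is not unipotent. If $P$ or $Q$ acquires a zero at $p_i$,
then $E\cap\Sigma$ is $\{p_i\}$, or else $i\ne0$ and it consists of $p_i$ and one root
of $\Delta$. In the latter case the admissible branches are again independent, as one is
isotropic and the other is not. So $E$ contains no nonzero star, and the monodromy is
trivial.

In each of the other cases the stars in $E$ are the multiples of a single one, $\gamma$.

(a) The cycle $\gamma$ is the segment between the two roots, with the branch $f_1$ of
\eqref{branches}. Its period is a unit times $(\disc\Delta)^{1/2}$.

(b) If $A$ and $B$ stay coprime, then $\gamma$ is the segment between $p_i$ and $p_j$,
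with the branch $f_1$. Its period is a unit times $\epsilon^{1-\mu_i-\mu_j}$. Otherwise,
say, $i\in I_2$ and $j\in I_q$. Neither index is $0$, for that would give the weight
$w_{ij}=1+(N-1)\delta>1$. Then $\gamma$ is a star with ends at $p_i$, $p_j$ and one root
of $\Delta$. The substitution $t=p_i+\epsilon x$ extracts a factor $\epsilon$ from both
$A$ and $B$, so the period is $\epsilon^{1-w_{ij}}$ times a holomorphic function.

(c) The cycle $\gamma$ joins $p_0$ to a root of $\Delta$, and $\Delta(p_0)$ vanishes to
order $e$. Substitute $t=p_0+\epsilon^ex$. Unless $p_0$ is free, this extracts a factor
$\epsilon^e$ from both $A$ and $B$. So the period is a holomorphic function times
$\epsilon$ to the power $e(1-\wt(p_0))=\kappa_0$.

The period of a nonzero homology class does not vanish identically, by Proposition
\ref{torelli}. So these expansions determine the action of the monodromy on $\gamma$,
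and the first assertion follows.

After a finite base change the period map is therefore single valued. It extends over
$\epsilon=0$, and the extension takes values in $\BB$ by the maximum principle. By Lemma
\ref{norm}, $\Pi$ is then bounded. So in a suitable basis $n$ of its components are
holomorphic, and the last one is holomorphic or is $\epsilon^\kappa$ times a holomorphic
function. Hence $|\Jac|\le C|\epsilon|^{\kappa-1}$.

The inequality for $\Theta$ is read off from its definition. We only note that when a
zero of $P$ and a zero of $Q$ are at distance $\epsilon$, the two nearby roots of
$\Delta$ are at a distance of order $\epsilon^{q/2}$. So the first two factors of
$\Theta$ compensate each other there.
\end{proof}

\subsection{The product formula}
\begin{theorem}\label{product}
For every type, $|\Jac|$ is a positive constant times $\Theta$. Along each component of
$W^\st-U$ it has the exact order $\kappa-1$.
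\end{theorem}
\begin{proof}
Both functions are $\SL(2)$-invariant. We check that they have the same degrees under
$R$.

First let $(P,Q)\mapsto(x^{1/2}P,x^{1/q}Q)$. The degrees of $|\Jac|$ and $\Theta$ are
\[
-(n+1)\delta-\frac{k+1}2-\frac{l+1}q\qquad\text{and}\qquad
1-N+\frac{ql}4+\frac k2-\nu .
\]
They are equal because, by \eqref{numerics} and the identity
$|I_2|+|I_q|=6-2s-(q-2)l$,
\[
(n+1)\delta-\nu=1-s+\bigl(2-(q-2)l\bigr)\delta=N-k-\frac32-\frac{ql}4-\frac{l+1}q .
\]

Next multiply $\ell_i$ by $x$, and rescale $P$ or $Q$ so that $A$ and $B$ are unchanged.
Let $(a_i,b_i)$ be $(\frac{k+1}2,-\frac l2)$, $(\frac{l+1}q,-\frac kq)$ or
$(0,N\delta)$, according as $i\in I_2$, $i\in I_q$ or $p_i$ is free. Then $|\Jac|$ has
degree $-(n+1)\mu_i-2+a_i$. The degree of $\Theta$ is $-(|I|-2)\mu_i-2+b_i$, with an extra
term $-N\nu$ if $i=0$. For $i\neq0$ the equality of the two amounts to $\mu_i=\theta_i$.
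For $i=0$ it amounts to $(k+l+1)(\mu_0-\theta_0)=N(N-1)\delta$, which also holds.

So $\log(|\Jac|/\Theta)$ is an invariant pluriharmonic function on $U$. By Lemma
\ref{divisors} it is locally bounded above in codimension one, so it extends to a
plurisubharmonic function on $W^\st$. Since $\Mcal^*-\Mcal$ is finite, any two points of
$\Mcal$ lie on a connected complete curve in $\Mcal$. The function is therefore constant,
by the maximum principle. The two inequalities of Lemma \ref{divisors} now give the exact
order.
\end{proof}

\section{A criterion for orbifolds}\label{orbifold}
The next proposition takes the place of the stratum by stratum analysis of \cite{DM}
and \cite{Thu}. Its last step is borrowed from the uniformization theorem of Greb,
Kebekus, Peternell and Taji \cite{GKPT}. We use two results on a normal
quasi-projective variety $Z$ with klt singularities.
\begin{enumerate}
\item[(A)] There is a finite cover $Z'\to Z$, \'etale in codimension one, such that the
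inclusion $Z'_{\mathrm{reg}}\subset Z'$ induces an isomorphism of \'etale fundamental
groups \cite[Theorem 1.5]{GKP}. As finitely generated linear groups are residually
finite, every linear representation of $\pi_1(Z'_{\mathrm{reg}})$ then factors through
$\pi_1(Z')$.
\item[(B)] If the tangent sheaf of $Z$ is locally free, then $Z$ is smooth
\cite[Theorem 6.1]{GKKP}.
\end{enumerate}

\begin{proposition}\label{criterion}
Let $Y$ be a smooth affine variety with \'etale coordinates $y_1,\dots,y_n$. Let
$D_1,\dots,D_r$ be distinct prime divisors on $Y$ with equations $h_i$, and let $m_i\ge1$
be integers. Let $\Pi$ be a multivalued holomorphic map, with unitary monodromy, from
$Y-\bigcup D_i$ to the negative cone of a Hermitian space of signature $(n,1)$. Put
$\|\Pi\|^2:=-\langle\Pi,\Pi\rangle$ and
$J:=\det(\Pi,\partial_1\Pi,\dots,\partial_n\Pi)$. Suppose that
\begin{enumerate}
\item[(i)] the functions $\|\Pi\|$ and $|J|\prod|h_i|^{1-1/m_i}$, and their inverses, are
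locally bounded on $Y$;
\item[(ii)] the order of the monodromy around $D_i$ divides $m_i$.
\end{enumerate}
Then the projectivization of $\Pi$ identifies a neighborhood of any point of $Y$ with the
quotient of an open subset of the ball by a finite group of isometries.
\end{proposition}
\begin{proof}
The function $\varphi:=-\log\|\Pi\|^2$ is a potential for the pull-back of the K\"ahler
form of the ball. Being locally bounded, it extends to a plurisubharmonic function on $Y$,
and $(dd^c\varphi)^n$ has locally finite mass \cite{BT}. Off the $D_i$, the density of
this measure is a constant times $|J|^2/\|\Pi\|^{2n+2}$. So by (i) the function
$\prod|h_i|^{-2(1-1/m_i)}$ is locally integrable. This says that the pair
$(Y,\sum(1-1/m_i)D_i)$ is klt.

Let $Z$ be the normal cover of $Y$ obtained by adjoining the roots $h_i^{1/m_i}$. It is klt
by \cite[Proposition 5.20]{KM}, and so is the cover $Z'$ provided by (A). By (ii), the
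pulled back monodromy is trivial around every divisor of $Z'$. It is therefore a
representation of $\pi_1(Z'_{\mathrm{reg}})$, and hence of $\pi_1(Z')$. So near any point of
$Z'$ the projectivization of $\Pi$ is single valued. It extends holomorphically because
$Z'$ is normal, and the extension takes values in the open ball by the maximum principle.

By (i), this extension is a local isomorphism at the general point of every divisor, and
therefore on all of $Z'_{\mathrm{reg}}$. So it trivializes the tangent sheaf of $Z'$,
which is reflexive. By (B), $Z'$ is smooth, and we have a local isomorphism everywhere.

The Galois closure of $Z'$ over $Y$ is \'etale over $Z'$ in codimension one, hence
everywhere. We may thus assume that $Z'\to Y$ is Galois. The stabilizer of a point of $Z'$
permutes the determinations of $\Pi$, so it acts on the chart by isometries of the ball.
\end{proof}

\section{Moduli of marked pencils II}\label{mod2}
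Let $\Gamma\subset\PU(V)$ be the projective monodromy group of $U/(\SL(2)\times R)$.

\subsection{The lattice}
\begin{proposition}\label{arith}
For each type in Table \ref{table} there is a Hermitian $\Ocal_K$-lattice $\Lambda$ in $V$
such that $\Gamma\subset\PU(\Lambda)$. If $K$ has degree four, then $\Lambda$ is definite
at the other pair of complex embeddings. So in every case $\PU(\Lambda)$ is an arithmetic
lattice in $\PU(V)$.
\end{proposition}
\begin{proof}
In the two cases with $K=\QQ(\zeta_{12})$, all the monodromy of $\omega$ preserves
$\Lambda_0:=\ZZ[\zeta_{12}]^2$.

In the other cases $I-\{0\}$ lies in $I_2$ or in $I_q$. Accordingly we put
$\zeta:=\zeta_4$ or $\zeta:=\zeta_{2q}$. Then $K=\QQ(\lambda\zeta)$ and $\zeta^2\in K$. The
module $\Lambda_0:=\Ocal_K\oplus\zeta\Ocal_K\subset\CC^2$ is preserved by $T$ and by
$\zeta S$. So the monodromy of $\omega$, in $t$ and in the parameters, preserves it up to
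roots of unity. The local monodromies $g_p$ with $p\ne p_0$ preserve it exactly. Indeed, up
to inversion and to a unit of $\Ocal_K$, each is conjugate under $G_q$ to $T$, to $\zeta S$
or to $\zeta ST$, and the one that occurs has the eigenvalue $1$. These $g_p$ generate the
monodromy group of $\LL$.

In all cases the form on $\Lambda_0$ is a real multiple of a $K$-valued form. So the
cohomology with coefficients in $\Lambda_0$ gives a Hermitian lattice $\Lambda$ with
$\Gamma\subset\PU(\Lambda)$.

Let $K$ have degree four, and let $\LL'$ be a conjugate of $\LL$ at the other pair of
embeddings. We apply Lemma \ref{hodge} to $\LL'$ and mark its invariants with a prime. For
$i\ne0$ the local monodromy has the eigenvalue $1$, so $\mu_i'+c_i'=\theta_i'$. Hence
\[
\dim V'^{2,0}+\dim V'^{0,2}=2N\delta'+\sum_{i\ne0}\theta_i'+\mu_0'+c_0'-2 .
\]
We show that this is zero, so that $V'=V'^{1,1}$ is definite.

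If $q=5$, conjugation replaces $\lambda$ by $2\cos(3\pi/5)$. This gives the projective
monodromy of the Schwarz map with $\beta'=\frac25$, so $\delta'=\frac1{20}$. For both types
$2N\delta'+\sum_{i\neq0}\theta'_i=1$, while $\mu_0'+c_0'=1$ because $p_0$ is free.

If $q=3$, then $\beta'=\beta$, and for both types $\mu_0=\frac7{12}+\frac12\theta_0$. So
$g_{p_0}$ is $\zeta_{12}^{-7}$ times an element of $\SL(2,\ZZ)$ with exponents
$\mp\frac12\theta_0$. The substitution $\zeta_{12}\mapsto\zeta_{12}^5$ changes only the
scalar. It gives $\mu_0'=\frac12\theta_0-\frac1{12}$ and $c_0'=\frac12\theta_0+\frac1{12}$.
The right hand side above is then $2N\delta+\sum\theta_i-2=0$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
For each of the $21$ types in Table \ref{table}, $\Gamma$ is an arithmetic lattice in
$\PU(n,1)$ and the period map is an isomorphism
\[
\Mcal\ \cong\ \Gamma\backslash\BB .
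\]
It extends to an isomorphism from $\Mcal^*$ to the Satake-Baily-Borel compactification of
$\Gamma\backslash\BB$. In sufficiently divisible degrees it identifies the automorphic forms
for $\Gamma$ with the $\SL(2)$-invariant sections of the powers of the polarization of $X$.
The ball quotient is compact precisely for the four types with $K$ of degree four.
\end{theorem}
\begin{proof}
Through a point of $W^\st$, take a slice $Y$ transversal to the orbit of $\SL(2)\times R$ and
invariant under the finite stabilizer. Since the type is integral, every $\kappa$ in Lemma
\ref{divisors} is the inverse of an integer. By that lemma, Lemma \ref{norm} and Theorem
\ref{product}, the hypotheses of Proposition \ref{criterion} hold on $Y$. The stabilizer
preserves the period map up to isometries, so it lifts to the charts obtained there. Thus
$\Mcal$ is a complex hyperbolic orbifold, with the period map as developing map and $\Gamma$
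as holonomy group. If such an orbifold is complete, then its developing map identifies it
with $\Gamma\backslash\BB$. In the four cases with $\Mcal=\Mcal^*$, completeness is
automatic.

In the other cases $K$ is imaginary quadratic. Following \cite[\S7]{HL}, we show that
$\Mcal\to\PU(\Lambda)\backslash\BB$ is proper. Let $x\in W$ lie in one of the closed orbits
of Lemma \ref{boundary}, and let $U_x$ be the intersection of $U$ with a small ball about
$x$. This set is connected. We exhibit a cycle $\gamma$, flat over $U_x$, which spans an
isotropic line defined over $K$ and whose period has a finite nonzero limit at $x$.

In case (i), put the points of weight $1$ at $0$ and $\infty$. On the unit circle one of
$A/B$ and $B/A$ is small. The branch of $\omega$ given by $f_1$ in \eqref{branches} is single
valued there, and it tends to a nonzero multiple of $dt/t$. We take for $\gamma$ the circle
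with this branch. The cycles carried by the circle form a subspace defined over $K$. It is
isotropic, since the circle can be pushed off itself, and so it is the line through $\gamma$.

In case (ii), take a Pochhammer contour around two of the three points $z_a$ of positive
weight. On it $\Delta/A$ is small. The branch of $\omega$ given by $f_1$ is regular at the
roots of $\Delta$ near the contour, so these may cross it freely. This branch tends to a
nonzero multiple of $\prod(t-z_a)^{-\wt(z_a)}dt$. As the weights lie in $(0,1)$ and add up to
$2$, the limiting period is a nonzero multiple of a beta integral, and is nonzero. The branch
spans an isotropic line defined over $K$, namely the one fixed by $T$. So the resulting cycle
$\gamma$ does too.

By Lemma \ref{norm}, $\|\omega\|/|\int_\gamma\omega|$ tends to infinity at $x$. This means
that the period point enters every horoball at the cusp defined by $\gamma$. Since the orbit
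of $x$ is closed, the semistable neighborhoods of $x$ map onto neighborhoods of its image in
$\Mcal^*$. This proves properness. So $\Mcal$ is complete, $\Mcal\cong\Gamma\backslash\BB$,
and $\Gamma$ has finite index in $\PU(\Lambda)$. In these cases the quotient is not compact,
since an indefinite Hermitian form of rank at least three over an imaginary quadratic field
is isotropic.

The map $\Pi$ has multidegree $-(\delta,(\mu_i))$. By Lemma \ref{norm} it extends without
zeros to the orbifold charts. So it identifies a power of the polarization of $\Mcal$ with a
power of the automorphic line bundle. These bundles extend to ample bundles on $\Mcal^*$ and
on the Satake-Baily-Borel compactification. Both varieties are normal and have finite
boundary, so all holomorphic sections extend to both. The two graded rings therefore agree in
sufficiently divisible degrees, and the two varieties are isomorphic.
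\end{proof}

For the four types that are not integral, Theorem \ref{product} shows that the period map
ramifies along $\Delta(p_0)=0$. So the list in the theorem cannot be enlarged among the types
considered here.

\begin{corollary}
Consider rational elliptic surfaces with $a$ ordered fibers of type $III$, $b$ ordered fibers
of type $II$, and otherwise only nodal singular fibers.
\begin{enumerate}
\item[(i)] For $(a,b)=(1,2)$ and $(2,1)$, their moduli space is dense and open in a compact
ball quotient, of dimension $4$ and $3$ respectively.
\item[(ii)] For $(a,b)=(1,1)$, $(0,3)$, $(1,2)$ and $(2,1)$, it is dense and open in a
noncompact ball quotient, of dimension $5$, $5$, $4$ and $3$ respectively.
\item[(iii)] For $(a,b)=(0,1)$, $(1,0)$, $(0,2)$, $(0,3)$ and $(2,0)$, the moduli space of
such surfaces with a marked smooth fiber is dense and open in a noncompact ball quotient, of
dimension $8$, $7$, $7$, $6$ and $5$ respectively.
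\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with Subsection \ref{elliptic}, for the eleven types with $q=3$
and $s=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT1} D.~Allcock, J.~Carlson, D.~Toledo:
\textit{The complex hyperbolic geometry of the moduli space of cubic surfaces},
J.~Algebraic Geom.\ 11 (2002), 659--724.

\bibitem{ACT2} D.~Allcock, J.~Carlson, D.~Toledo:
\textit{The moduli space of cubic threefolds as a ball quotient},
Mem.\ Amer.\ Math.\ Soc.\ 209 (2011), no.~985.

\bibitem{BT} E.~Bedford, B.A.~Taylor:
\textit{A new capacity for plurisubharmonic functions}, Acta Math.\ 149 (1982), 1--40.

\bibitem{CHL} W.~Couwenberg, G.~Heckman, E.~Looijenga:
\textit{Geometric structures on the complement of a projective arrangement},
Publ.\ Math.\ IHES 101 (2005), 69--161.

\bibitem{DM} P.~Deligne, G.D.~Mostow:
\textit{Monodromy of hypergeometric functions and non-lattice integral monodromy},
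Publ.\ Math.\ IHES 63 (1986), 5--89.

\bibitem{Der} M.~Deraux:
\textit{A new non-arithmetic lattice in $\PU(3,1)$},
Algebr.\ Geom.\ Topol.\ 20 (2020), 925--963.

\bibitem{DeM} B.~Deroin, J.~March\'e:
\textit{Toledo invariants of topological quantum field theories}, preprint (2022).

\bibitem{Dor} B.~Doran:
\textit{Hurwitz spaces and moduli spaces as ball quotients via pull-back},
arXiv:math/0404363.

\bibitem{Eng} P.~Engel:
\textit{A modular interpretation of $\PU(I_{12,1}^{\mathcal E})\backslash\BB^{12}$},
in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{GS} B.~van Geemen, M.~Sch\"utt:
\textit{On families of K3 surfaces with real multiplication},
Forum Math.\ Sigma 13 (2025).

\bibitem{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell:
\textit{Differential forms on log canonical spaces},
Publ.\ Math.\ IHES 114 (2011), 87--169.

\bibitem{GKP} D.~Greb, S.~Kebekus, T.~Peternell:
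\textit{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and
quotients of abelian varieties}, Duke Math.\ J.\ 165 (2016), 1965--2004.

\bibitem{GKPT} D.~Greb, S.~Kebekus, T.~Peternell, B.~Taji:
\textit{The Miyaoka-Yau inequality and uniformisation of canonical models},
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 52 (2019), 1487--1535.

\bibitem{HL} G.~Heckman, E.~Looijenga:
\textit{The moduli space of rational elliptic surfaces},
Adv.\ Stud.\ Pure Math.\ 36 (2002), 185--248; arXiv:math/0010020.

\bibitem{KM} J.~Koll\'ar, S.~Mori:
\textit{Birational Geometry of Algebraic Varieties}, Cambridge U.P., 1998.

\bibitem{Mir} R.~Miranda:
\textit{The moduli of Weierstrass fibrations over $\PP^1$},
Math.\ Ann.\ 255 (1981), 379--394.

\bibitem{MFK} D.~Mumford, J.~Fogarty, F.~Kirwan:
\textit{Geometric Invariant Theory}, 3rd ed., Springer-Verlag, 1994.

\bibitem{Thu} W.~Thurston:
\textit{Shapes of polyhedra and triangulations of the sphere},
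Geom.\ Topol.\ Monogr.\ 1 (1998), 511--549.

\bibitem{Var} A.~Varchenko:
\textit{The Euler beta-function, the Vandermonde determinant, the Legendre equation, and
critical values of linear functions on a configuration of hyperplanes I},
Math.\ USSR Izv.\ 35 (1990), 543--571.

\bibitem{Yu} C.~Yu:
\textit{A nonarithmetic lattice from a mirror in the Couwenberg-Heckman-Looijenga
construction}, arXiv:2611.00270.

\bibitem{Zuc} S.~Zucker:
\textit{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e
metric}, Ann.\ of Math.\ 109 (1979), 415--476.

\end{thebibliography}
\end{document}
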